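\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}

\centerline{\large\bf Non-thermal leptogenesis and baryon asymmetry in all}
\centerline{\large\bf seesaw models with three right-handed neutrinos}

\vskip 1cm

\begin{abstract}
We study leptogenesis from inflaton decay in the Standard Model with three right-handed neutrinos, for arbitrary Yukawa couplings, inflaton branching ratios and non-resonant heavy masses. At one-loop order the $CP$ asymmetry of each heavy neutrino is shown to be a fixed linear combination of two matrix elements, one of the light neutrino mass matrix and one of its radiative part. This bounds the inflaton mass and the reheating temperature $T_R$ from both sides in every model. If successive heavy masses differ by a factor of three or more and the radiative part does not exceed $0.05$~eV, then $T_R\gtrsim 6\times10^4$~GeV. Explicit models that fit the oscillation data come within $2\%$ of this limit, which lies more than fifty times below the one inferred from the Davidson--Ibarra bound.
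\end{abstract}

\end{titlepage}

\section{Introduction}

Neutrino oscillations require an extension of the Standard Model (SM). In the seesaw mechanism~\cite{seesaw} one adds heavy right-handed neutrinos $N_1,N_2,N_3$, whose exchange gives small masses to the known neutrinos. The data leave the heavy masses $M_1<M_2<M_3$ and many of the Yukawa couplings free, so a large variety of neutrino mass models is allowed.

The same particles can produce the baryon asymmetry of the universe through leptogenesis~\cite{FY}. In its non-thermal version they are created in inflaton decays~\cite{nonthermal}, and the observed asymmetry then relates the neutrino parameters to the inflaton mass $M_I$ and the reheating temperature $T_R$. When only $N_1$ is produced and $M_{2,3}/M_1\to\infty$, the $CP$ asymmetry obeys the Davidson--Ibarra bound~\cite{HMY,DI}. This leads to the familiar requirement $T_R\gtrsim10^6$~GeV~\cite{BPY}.

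Panotopoulos~\cite{Pan} obtained lower and upper bounds on $M_I$ and $T_R$ for twelve specific Yukawa matrices, with the inflaton decaying to $N_1$ only, and found that four of them survive. Further textures were treated in the same way in~\cite{textures}. The dynamics was examined in~\cite{HP,Z1}, and decays to the heavier neutrinos in~\cite{heavier}. Most recently Zhang~\cite{Z2} included all three neutrinos, with a universal inflaton coupling, and found ranges of $T_R$ by numerical optimization.

A general analytic result needs a bound on all three $CP$ asymmetries at finite mass ratios, where the Davidson--Ibarra bound fails. Hambye et al.~\cite{Hambye} showed that the asymmetry grows when large contributions to the light masses cancel (see also~\cite{RST,BDB}). From perturbativity they estimated that it can reach $|\epsilon_1|\sim M_1^3/(M_3M_2^2)$. For nearly degenerate neutrinos there is the ceiling $|\epsilon|\le1/200$ when the splitting exceeds a hundred widths~\cite{Spalding}. It is also known that loop corrections spoil cancellations between neutrinos of different mass~\cite{Pilaftsis,spoil}. The resulting trade-off between fine-tuning and the scale of thermal leptogenesis has been explored numerically~\cite{Moffat,Granelli}.

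In this work we show that for three right-handed neutrinos the link between the $CP$ asymmetries and the loop correction is an identity. From it we obtain a bound on each asymmetry, models that reach the bound, windows for $M_I$ and $T_R$ in every model, and the lowest possible reheating temperature in closed form. To our knowledge these results are new.

Section 2 reviews the neutrino mass models and section 3 reviews non-thermal leptogenesis. These two sections contain all the input taken from the literature. The results are derived in section 4, and section 5 contains our conclusions.

\section{Review of the neutrino mass models}

We consider the SM with three right-handed neutrinos, in their mass basis, with
\begin{equation}\label{range}
10^4~{\rm GeV}\le M_1<M_2<M_3\le10^{19}~{\rm GeV}.
\end{equation}
The Yukawa couplings of $N_j$ to the lepton doublets form an arbitrary non-zero vector $h_j\in\mathbb{C}^3$. With $v=174$~GeV we define
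\begin{equation}
u_j=\frac{h_j}{|h_j|},\qquad \tilde m_j=\frac{v^2|h_j|^2}{M_j},\qquad t_j=\tilde m_j\,u_ju_j^T .
\end{equation}
At one loop the light neutrino mass matrix is~\cite{Pilaftsis,GL,Moffat}
\begin{equation}\label{mass}
m_\nu=m_{\rm tree}+m_{\rm loop},\qquad m_{\rm tree}=\sum_jt_j,\qquad m_{\rm loop}=-\sum_jL_jt_j .
\end{equation}
Dropping terms of relative order $M_H^2/M_j^2$, one has
\begin{equation}\label{L}
L_j=\frac{M_H^2\ln(M_j/M_H)+3M_Z^2\ln(M_j/M_Z)}{16\pi^2v^2}\equiv\beta\ln\frac{M_j}{M_0}.
\end{equation}
The Higgs and $Z$ masses give $\beta=8.50\times10^{-3}$ and $M_0=103$~GeV. In the range (\ref{range}) we therefore have $0.038<L_1<L_2<L_3<0.34$.

The light masses are the singular values of $m_\nu$. We call the extreme ones $m_{\min}$ and $m_{\max}$ and take $m_{\rm atm}\equiv(m_{\max}^2-m_{\min}^2)^{1/2}=0.05$~eV. Note that $m_{\max}-m_{\min}\le m_{\rm atm}$. To each model we attach the number
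\begin{equation}
F=\frac{\|m_{\rm loop}\|}{m_{\rm atm}},
\end{equation}
where $\|\cdot\|$ is the largest singular value. This is a variant of the fine-tuning measure of~\cite{Moffat}, which uses sums of singular values. For $F\le1$ the loop term is no larger than the observed mass scale. For $F\gg m_{\max}/m_{\rm atm}$ it has to be cancelled by the tree term. Our bounds hold for every value of $F$.

The $CP$ asymmetry in the decay of $N_i$, summed over lepton flavours, is~\cite{CRV,BDB}
\begin{equation}\label{eps}
\epsilon_i=\kappa M_i\sum_{j\ne i}\xi_{ij}\,{\rm Im}\big(u_i^\dagger t_ju_i^*\big),\qquad \kappa=\frac{3}{16\pi v^2},
\end{equation}
up to a conventional overall sign. Here $\xi_{ij}=\xi(M_j^2/M_i^2)$ and
\begin{equation}\label{xi}
\xi(x)=\frac{2x}{3}\left[(1+x)\ln\Big(1+\frac1x\Big)-1+\frac1{x-1}\right].
\end{equation}
This formula applies when the couplings are perturbative and the mass splittings are much larger than the widths, which we assume throughout.

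\section{Non-thermal leptogenesis}

We adopt the cosmological setting of~\cite{Pan}. The inflaton oscillates about a quadratic minimum and decays perturbatively with width $\Gamma_\phi$, which defines
\begin{equation}
T_R=\left(\frac{45}{4\pi^3g_*}\right)^{1/4}(\Gamma_\phi M_{pl})^{1/2}.
\end{equation}
We take $T_R$ above the electroweak scale. As in~\cite{Pan} we require
\begin{equation}\label{cold}
T_R\le M_1/100,
\end{equation}
so that thermal production and washout can be neglected.

We allow arbitrary branching ratios $BR_i$ for $\phi\to N_iN_i$, with $\sum_iBR_i\le1$ and $BR_i=0$ unless $M_I>2M_i$. In the usual sudden-decay approximation the baryon-to-entropy ratio is~\cite{nonthermal,Z2}
\begin{equation}\label{yield}
Y_B=\frac32\,C\,\frac{T_R}{M_I}\sum_iBR_i\,\epsilon_i ,
\end{equation}
where $C=-28/79$ is the sphaleron conversion factor~\cite{HT}. This holds if the width $\Gamma_i$ of each neutrino produced satisfies
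\begin{equation}\label{prompt}
\frac{\Gamma_i}{\Gamma_\phi}=\frac{\tilde m_i}{1.1\times10^{-3}~{\rm eV}}\left(\frac{M_i}{T_R}\right)^2\gg1,
\end{equation}
since the neutrino then decays either promptly or while still relativistic.

A longer lifetime can only reduce $|Y_B|$. Indeed, the pressure never exceeds one third of the energy density, so the energy density falls no faster than that of radiation and the final entropy can only be larger. All the necessary conditions derived below therefore cover long-lived neutrinos too.

With the observed value $Y_B=8.7\times10^{-11}$ we define
\begin{equation}\label{T0}
T_0=\frac{4Y_B}{3|C|\kappa\,m_{\rm atm}}=3.32\times10^6~{\rm GeV}.
\end{equation}
The Davidson--Ibarra bound reads $|\epsilon_1|\le\kappa M_1(m_{\max}-m_{\min})$. Where it applies, eq.~(\ref{yield}) gives the standard limit $T_R>T_0$.

\section{Results}

We proceed in four steps: i) we bound the $CP$ asymmetries, ii) we construct models that reach the bound, iii) we obtain the windows for $M_I$ and $T_R$, and iv) we minimize $T_R$ over the heavy spectrum.

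\medskip\noindent{\it i) The $CP$ asymmetries.}
Fix $i$ and let $j,k$ be the other two indices. Define
\begin{equation}\label{AB}
S_i=\frac{\xi_{ij}-\xi_{ik}}{L_j-L_k},\qquad A_i=\xi_{ij}-S_iL_j,\qquad B_i=\xi_{ij}+S_i(1-L_j).
\end{equation}
These real numbers depend only on the heavy masses. They are the slope of the straight line through the points $(L_j,\xi_{ij})$ and $(L_k,\xi_{ik})$, and its values at $L=0$ and $L=1$. They are thus symmetric in $j,k$, and
\begin{equation}\label{line}
\xi_{in}=A_i(1-L_n)+B_iL_n,\qquad n=j,k .
\end{equation}
Insert this in (\ref{eps}). Since $u_i^\dagger t_iu_i^*=\tilde m_i$ is real, the sum can be extended to $n=i$ with the coefficient $A_i(1-L_i)+B_iL_i$. Comparison with (\ref{mass}) gives the identity
\begin{equation}\label{identity}
\epsilon_i=\kappa M_i\,{\rm Im}\Big[u_i^\dagger\big(A_i\,m_\nu-B_i\,m_{\rm loop}\big)u_i^*\Big].
\end{equation}
The individual $t_n$, which may be much larger than $m_\nu$, no longer appear.

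The loop term obeys $|u_i^\dagger m_{\rm loop}u_i^*|\le Fm_{\rm atm}$. For the other term we use the orthogonality argument of~\cite{DI}. Let $P$ be the matrix with columns $\sqrt{(1-L_n)\tilde m_n}\,u_n$, so that $m_\nu=PP^T$. If $P$ is invertible, then $P^Tm_\nu^{-1}P=1$ and so $u_i^Tm_\nu^{-1}u_i$ is real. In the basis where $m_\nu$ is diagonal with positive entries $m_\alpha$, this says that $\sum_\alpha{\rm Im}(u_{i\alpha}^2)/m_\alpha=0$. Hence
\begin{equation}
\big|{\rm Im}(u_i^\dagger m_\nu u_i^*)\big|=\Big|\sum_\alpha\Big(m_\alpha-\frac{m_{\min}m_{\max}}{m_\alpha}\Big){\rm Im}(u_{i\alpha}^2)\Big|\le m_{\max}-m_{\min},
\end{equation}
because each bracket has modulus at most $m_{\max}-m_{\min}$ and $|u_i|=1$. The inequality extends to singular $P$ by continuity. We conclude that in every model, and for $i=1,2,3$,
\begin{equation}\label{bound}
|\epsilon_i|\le\kappa M_i\,m_{\rm atm}\,\Xi_i,\qquad \Xi_i\equiv|A_i|+F|B_i| .
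\end{equation}

For $i=1$ and $M_{2,3}/M_1\to\infty$ one has $A_1=B_1=1$, and the Davidson--Ibarra result returns when the loop term is dropped. At finite ratios (\ref{bound}) replaces the perturbativity estimate of~\cite{Hambye}. For instance, for the masses $(1,3,9)\times10^7$~GeV that estimate is $|\epsilon_1|\lesssim10^{-2}$, whereas (\ref{bound}) gives $|\epsilon_1|\le(1.8+5.1F)\times10^{-9}$.

\medskip\noindent{\it ii) Models that reach the bound.}
Let the light masses be $(0,\rho m,m)$ with $m=m_{\rm atm}$. The data give $\rho=0.173$ for normal ordering and $\rho=0.985$ for inverted ordering. Put $\ell_n=L_n/(1-L_n)$ and choose any $F\ge\ell_3$. Label the two neutrinos other than $N_i$ so that $\sigma={\rm sign}(\ell_j-\ell_k)$ satisfies $\sigma A_iB_i\ge0$.

In a two-dimensional subspace of flavour space we take the real column vectors
\begin{equation}
q=\sqrt m\,(\sqrt\rho\,\sinh y,\ \cosh y)^T,\qquad p=\sqrt m\,(\sqrt\rho\,\cosh y,\ \sinh y)^T,
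\end{equation}
and set
\begin{equation}
t_j=\frac{qq^T}{1-L_j},\qquad t_k=-\frac{pp^T}{1-L_k}.
\end{equation}
Thus $h_j$ is real and $h_k$ is imaginary. This is a Casas--Ibarra rotation~\cite{CI} by an imaginary angle, which was used in~\cite{Hambye} at tree level for $i=1$ and $\rho=0$.

For every $y$ the pair contributes $m'=qq^T-pp^T={\rm diag}(-\rho m,m)$ to $m_\nu$. Its contribution to $-m_{\rm loop}$ is $D=\ell_jqq^T-\ell_kpp^T$, with
\begin{align}
\det D&=-\ell_j\ell_k\rho\,m^2,\\
{\rm tr}\,D&=m\left[\ell_j-\rho\ell_k+(\ell_j-\ell_k)(1+\rho)\sinh^2y\right].
\end{align}
Since $D$ is real and symmetric with $\det D\le0$, we have $|{\rm tr}\,D|=\|D\|-|\det D|/\|D\|$, which is an increasing function of $\|D\|$. At $y=0$ the norm is at most $\ell_3m\le Fm$, and $\sigma\,{\rm tr}\,D$ grows without limit with $y$. So there is a value of $y$ for which
\begin{equation}
{\rm tr}\,D=\sigma m\left(F-\frac{\ell_j\ell_k\rho}{F}\right),\qquad\|D\|=Fm .
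\end{equation}

At this value consider the real symmetric matrix $G=\xi_{ij}t_j+\xi_{ik}t_k$. By (\ref{line}) it equals $A_im'+B_iD$. Therefore $|{\rm tr}\,G|=Wm$ and $\det G=-Zm^2$, where
\begin{equation}
W=|A_i|(1-\rho)+|B_i|\left(F-\frac{\ell_j\ell_k\rho}{F}\right),\qquad Z=\frac{\rho\,\xi_{ij}\xi_{ik}}{(1-L_j)(1-L_k)}.
\end{equation}
Let $e$ be a real unit eigenvector of $G$ for the eigenvalue of largest modulus, and choose $u_i=\exp(-{\rm i}\theta)\,e$. Eq.~(\ref{eps}) then gives, for any $\tilde m_i>0$,
\begin{equation}\label{attained}
\epsilon_i=\pm\kappa M_i\,m_{\rm atm}\,\Xi_i'\,\sin2\theta,\qquad \Xi_i'\equiv\frac{W+\sqrt{W^2+4Z}}{2}.
\end{equation}

Adding $t_i$ shifts the light masses and $\|m_{\rm loop}\|$ by less than $\tilde m_i$. For $\rho=0$ we have $\Xi_i'=\Xi_i$. Letting $\tilde m_i\to0$, we see that for every heavy spectrum and every $F\ge\ell_3$, no smaller number can replace $\Xi_i$ in (\ref{bound}).

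For the measured values of $\rho$ we take $\tilde m_i=10^{-5}$~eV. The mass shifts are then below the experimental errors, while (\ref{cold}) makes the ratio (\ref{prompt}) at least $90$. A common unitary rotation of the $h_n$ changes neither $\epsilon_i$ nor $F$, and it gives $m_\nu$ any desired mixing angles and phases. These models therefore fit all the oscillation data.

\medskip\noindent{\it iii) The windows for $M_I$ and $T_R$.}
Among the kinematically open channels let $i$ be the one with the largest $M_i\Xi_i$. Eqs.~(\ref{yield}), (\ref{T0}) and (\ref{bound}) give
\begin{equation}\label{triangle}
2M_i<M_I\le2M_i\,\Xi_i\,\frac{T_R}{T_0}.
\end{equation}
Combining this with (\ref{cold}), we find that every successful model satisfies, for at least one $i$,
\begin{equation}\label{window}
\frac{T_0}{\Xi_i}<T_R\le\frac{M_1}{100},\qquad 2M_i<M_I\le\frac{M_1M_i\,\Xi_i}{50\,T_0}.
\end{equation}
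Conversely, let $F\ge\ell_3$ and suppose that $(M_I,T_R)$ obeys (\ref{cold}) and (\ref{triangle}) with $\Xi_i'$ in place of $\Xi_i$. Then the model of step ii), with $BR_i=1$ and a suitable $\theta$, gives the observed asymmetry, as long as its couplings lie in the domain of (\ref{eps}).

The windows of~\cite{Pan} are the case $i=1$ of (\ref{window}), with $\Xi_1$ replaced by the value of $|\epsilon_1|/(\kappa M_1m_{\rm atm})$ in one particular texture. Eq.~(\ref{window}) needs no texture. It excludes a heavy spectrum, for all branching ratios and all Yukawa matrices with the given $F$, unless
\begin{equation}\label{survive}
\max_i\Xi_i>\frac{100\,T_0}{M_1}.
\end{equation}
Table~1 applies this to five of the eight cases rejected in~\cite{Pan}. The last three spectra cannot be rescued by any choice of mixing angles, phases or inflaton couplings unless the loop correction exceeds $1$~eV.

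\begin{table}[tbp]
\begin{center}\small
\begin{tabular}{lcccc}
\hline
Spectrum & $M_1,\ M_2,\ M_3$ [GeV] & $A_2$ & $B_2$ & $F_{\min}$\\
\hline
DegT1B (i) & $4.05\times10^7,\ 6.16\times10^{11},\ 7.6\times10^{13}$ & $-0.89$ & $7.3$ & $1.0$\\
DegT1A (ii) & $3.47\times10^7,\ 9.42\times10^7,\ 3.81\times10^{13}$ & $-0.87$ & $7.4$ & $1.2$\\
InvT2A (ii) & $2.64\times10^6,\ 7.92\times10^{10},\ 6.70\times10^{16}$ & $-0.42$ & $4.5$ & $28$\\
DegT1C (ii) & $3.28\times10^5,\ 4.85\times10^{11},\ 7.81\times10^{11}$ & $-0.76$ & $10.3$ & $98$\\
DegT1B (ii) & $3.28\times10^5,\ 4.98\times10^9,\ 7.6\times10^{13}$ & $-0.42$ & $5.7$ & $178$\\
\hline
\end{tabular}
\caption{\footnotesize Heavy spectra from~\cite{Pan} and the value of $F$ below which (\ref{survive}) fails. In each case $N_2$ is the most favourable channel.}
\end{center}
\end{table}

\medskip\noindent{\it iv) The lowest reheating temperature.}
Consider all spectra in the range (\ref{range}) with $M_2/M_1\ge r$ and $M_3/M_2\ge r$, for a given $r>1$. We shall show that for each $i$
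\begin{equation}\label{Sstar}
|A_i|+|B_i|\le S_*(r)\equiv\frac{\xi(r^2)-\xi(r^{-2})}{2\beta\ln r}.
\end{equation}
Put $a=\ln r$ and $w=2/[3(r^2-1)]$. The range (\ref{range}) gives $2\beta a<0.3$, and $r^2-1\ge2a$ gives $2\beta aw<0.006$. We write
\begin{equation}\label{V}
\xi(x)=\frac{2x}{3(x-1)}+\frac{V(x)}3,\qquad V(x)=2\int_0^1\frac{(1-z)\,x}{x+z}\,dz ,
\end{equation}
where $V$ increases from $0$ to $1$. Three properties of $\xi$ are needed.

(a) For $x\ge r^2$, $\xi$ is decreasing and $1<\xi<1+w$. Indeed $V'\le1/(3x^2)$, so $\xi'<0$, and $\xi\to1$ at infinity. The upper limit follows from $V<1$.

(b) For $x\le r^{-2}$, $-w<\xi<0.07$. The lower limit follows from $V>0$. For the upper one, insert $(1+x)\ln(1+1/x)\le\ln(2/x)+x$ and $1/(x-1)\le-1-x$ in (\ref{xi}). This gives $\xi\le\frac23x[\ln(2/x)-2]\le\frac43\exp(-3)<0.07$.

(c) For $x<1$, $2x\xi'(x)\ln(1/x)<0.66$. Here $\xi'\le V'/3$, and $xz/(x+z)^2\le\frac12\sqrt{x/z}$ gives $xV'\le\frac43\sqrt x$. It remains to use $\sqrt x\ln(1/x)\le2\exp(-1)$.

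We treat $i=1,3$ first. Since $V$ increases, (\ref{V}) implies $\beta aS_*>w+\frac13$. From (\ref{AB}) we have $|A_i|+|B_i|\le2|\xi_{ij}|+|S_i|$, and also $|L_j-L_k|\ge\beta a$. Properties (a) and (b) then give
\begin{align}
\beta a\,(|A_1|+|B_1|)&<2\beta a(1+w)+w<w+0.31,\\
\beta a\,(|A_3|+|B_3|)&<(2\beta a+1)(w+0.07)<w+0.10 ,
\end{align}
which proves (\ref{Sstar}) in these two cases.

For $i=2$ we have $S_2>0$ and $B_2=\xi_{23}+S_2(1-L_3)>0$. On the other hand $A_2=(\xi_{21}L_3-\xi_{23}L_1)/(L_3-L_1)$ is negative, because $\xi_{21}<0.07$, $\xi_{23}>1$ and $L_1/L_3>0.11$. With $s=\ln(M_3/M_2)$ and $s'=\ln(M_2/M_1)$ it follows that
\begin{equation}
|A_2|+|B_2|=S_2=\frac{\xi_{23}-\xi_{21}}{\beta\,(s+s')}.
\end{equation}
The numerator exceeds $0.93$. By (a), $S_2$ decreases with $s$, so we may set $s=a$. Its derivative with respect to $s'$ then has the sign of
\begin{equation}
2x\xi'(x)(a+s')-(\xi_{23}-\xi_{21}),\qquad x=\exp(-2s').
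\end{equation}
This is negative by (c), since $a+s'\le\ln(1/x)$. The maximum is therefore at $s=s'=a$, where $S_2=S_*$. This completes the proof of (\ref{Sstar}).

Now $\Xi_i\le\max(1,F)\,S_*$, and (\ref{window}) gives our main result. For all Yukawa couplings, all branching ratios and all spectra with successive mass ratios at least $r$,
\begin{equation}\label{main}
T_R>\frac{T_{\min}(r)}{\max(1,F)},\qquad T_{\min}(r)=\frac{T_0}{S_*(r)}=\frac{5.64\times10^4~{\rm GeV}\ \ln r}{\xi(r^2)-\xi(r^{-2})}.
\end{equation}

The limit is approached by the models of step ii) with $F=1$, $M_2/M_1=M_3/M_2=r$, $BR_2=1$ and $M_I\to2M_2$. For $\rho=0$ they have $\Xi_2'=S_*$ exactly. For the measured normal ordering, table~2 shows that they come within $3\%$ of it. The lowest reheating temperature of realistic models with $F\le1$ is thus enclosed between the third and the last column. For inverted ordering and $r=3$ the same construction gives $6.7\times10^4$~GeV.

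\begin{table}[tbp]
\begin{center}\small
\begin{tabular}{ccc|ccc}
\hline
$r$ & $S_*$ & $T_{\min}$ [GeV] & $M_1$ [GeV] & $\Xi_2'$ & $T_0/\Xi_2'$ [GeV]\\
\hline
$1.1$ & $4.34\times10^3$ & $7.64\times10^2$ & $10^5$ & $4.30\times10^3$ & $7.73\times10^2$\\
$2$ & $106$ & $3.13\times10^4$ & $10^7$ & $104$ & $3.19\times10^4$\\
$3$ & $55.7$ & $5.96\times10^4$ & $10^7$ & $54.6$ & $6.08\times10^4$\\
$10$ & $25.2$ & $1.32\times10^5$ & $10^8$ & $24.6$ & $1.35\times10^5$\\
$100$ & $12.8$ & $2.60\times10^5$ & $10^8$ & $12.5$ & $2.67\times10^5$\\
\hline
\end{tabular}
\caption{\footnotesize Left: the lower bound (\ref{main}) for $F\le1$. Right: the temperature approached by the explicit models (\ref{attained}) with $F=1$ and $\rho=0.173$. The standard limit is $T_0=3.32\times10^6$~GeV.}
\end{center}
\end{table}

The best channel is the middle neutrino, for a simple reason. The contributions of $N_1$ and $N_3$ can cancel in $m_{\rm tree}$, but they do not cancel in $\epsilon_2$, where their weights are $\xi_{21}\approx0$ and $\xi_{23}\approx1$. Their size is limited by the loop term, through $L_3-L_1=\beta\ln(M_3/M_1)$. This is why $T_{\min}$ grows only logarithmically with the hierarchy. The bound also restricts proposals for much lower temperatures. The value $T_R\sim10^3$~GeV, estimated in~\cite{Z1} from an assumed $\epsilon\sim10^{-6}$, requires $F>59$ whenever $r\ge3$.

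As an example, take the masses $(1,3,9)\times10^7$~GeV with $i=2$, $j=1$, $k=3$ and $F=1$. Then $\xi_{21}=0.0321$, $\xi_{23}=1.0716$, $A_2=-5.40$, $B_2=50.3$ and $\sinh^2y=39.4$, so that
\begin{align}
|h_1|&=9.3\times10^{-4}, & |h_3|&=2.8\times10^{-3},\\
|\epsilon_2|&=1.6\times10^{-7}, & T_R&=1.01\times10^{-3}\,M_I .
\end{align}
Here $\|m_{\rm tree}\|=0.56\,m_{\rm atm}$ and $\|m_{\rm loop}\|=m_{\rm atm}$, so neither term exceeds the physical mass. There is, however, a cancellation at the per cent level inside $m_{\rm tree}$, since $\tilde m_1\approx\tilde m_3\approx2.6$~eV. For $\rho=0$ it becomes $t_1+t_3=0$, the pattern known from radiative seesaw models~\cite{Pilaftsis,DP}.

The gain over $T_0$ persists away from the threshold $M_I=2M_2$. With the universal coupling of~\cite{Z2}, for which $BR_n\propto(1-4M_n^2/M_I^2)^{3/2}$, the choice $r=3$, $M_1=10^8$~GeV, $M_I=4M_2$ gives $BR_2=0.40$. The asymmetry $\epsilon_1$ is proportional to $\tilde m_2$ and negligible, and $T_R=3.0\times10^5$~GeV. A heavy inflaton with $M_I=10^{13}$~GeV was compatible in~\cite{Pan} only with a nearly degenerate pair of neutrinos. Here the masses $(10^8,\,4\times10^{12},\,1.2\times10^{13})$~GeV, with $F=1$ and $BR_2=1$, give $\Xi_2'=10.5$, $|h_3|=0.44$ and $T_R=4\times10^5$~GeV.

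Three is the largest number of right-handed neutrinos for which $m_\nu$ and $m_{\rm loop}$ bound the asymmetry. To see this, write a rank-two mass matrix as $m_\nu=ff^T+gg^T$ with ${\rm Im}[(f^\dagger g)^2]\neq0$, which a generic complex rotation achieves for $\rho\ne1$. With four neutrinos, set $(1-L_i)t_i=ff^T$ and $(1-L_n)t_n=c_n\,gg^T$ for the other three. The real solutions of $\sum c_n=1$ and $\sum\ell_nc_n=0$ form a line on which $m_\nu$ and $m_{\rm loop}$ are constant. Along it $\epsilon_i\propto\sum\xi_{in}c_n/(1-L_n)$ grows until perturbativity is lost, unless the three points $(L_n,\xi_{in})$ happen to be collinear.

We end with a comment on accuracy and scope. The inequalities above are exact consequences of the one-loop formulae of section 2 and of the yield (\ref{yield}). We have not resummed the running of the couplings or refined the sudden-decay approximation. Both would rescale the temperatures by factors of order one, so the three digits in table~2 serve only to compare the bound with the models. Steps i)--iii) hold for any $0<L_1<L_2<L_3<1$ and do not rely on the form (\ref{L}).

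In supersymmetric models, where the gravitino constraint arises, eq.~(\ref{L}) does not apply and our limits should not be used. For inflaton potentials that are not quadratic at the minimum the yield is different and much lower $T_R$ is possible~\cite{lowT}. There (\ref{main}) does not apply, while (\ref{bound}) still does.

\section{Conclusions}

We have extended the bounds on the inflaton mass and the reheating temperature from a list of neutrino mass textures to all non-resonant seesaw extensions of the SM with three right-handed neutrinos, with arbitrary inflaton branching ratios. The extension rests on the identity (\ref{identity}), which expresses each $CP$ asymmetry through the light neutrino mass matrix and its one-loop part. The resulting windows depend only on the heavy masses and on the size of the loop term.

If that term does not exceed the atmospheric mass scale, the reheating temperature must lie above $T_{\min}(r)$. This is about $6\times10^4$~GeV for mass ratios of three and $1.3\times10^5$~GeV for mass ratios of ten. Models that fit the oscillation data come within $3\%$ of these values when the inflaton decays to the middle neutrino. For non-degenerate spectra of this kind, $T_{\min}(r)$ therefore takes the place of the standard limit of $3\times10^6$~GeV.

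\end{document}
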